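# Optimal Canonical Bases from Classical Phase-Space Deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much of the angle dependence of a nearly integrable Hamiltonian can be removed by a canonical transformation. Let $H=h(p)+\epsilon f(q,p)$ have $D$ degrees of freedom, with $h$ quasi-convex. We prove that the smallest possible variation of $H$ over the new tori, integrated over the new actions, is $(\mathcal C+o(1))\epsilon^{3/2}$, where $\mathcal C$ is an explicit sum over resonances. The lower bound holds for all canonical transformations, and explicit generating functions match it. For $D\le2$ and convex $H$ we also solve the one-sided version of the problem exactly, with no small parameter. A PDE for the generating function has a solution for all time, remains canonical, and approaches the optimal value at the rate $(\log t)/t$. For $D\ge3$ the corresponding torus-by-torus optimality fails, even for arbitrarily weak analytic potentials.

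## 1. Introduction

Let $H(q,p)=h(p)+\epsilon f(q,p)$ be given in action-angle variables. Among all canonical bases $(Q,P)$, we look for one in which $H$ depends on $Q$ as little as possible. Semiclassically, the remaining $Q$-dependence is what couples the states attached to the tori $P=\text{const}$. Classically, its minimum size measures how far $H$ is from having global action-angle variables.

Carioli, Heller and Møller [1] called such a basis an intrinsic resonance representation, and computed it by eliminating nonresonant terms. Tannenbaum [2] proposed to reach it by a continuous deformation of the generating function $S(q,P;t)$,
$$\partial_tS=G,\qquad G=\nabla_PH^{(0)}\cdot\nabla_QH. \tag{1}$$
To first order in $\epsilon$, this damps every nonresonant Fourier component. Beyond first order, [2] does not show that a solution exists, that it defines a canonical transformation, or that the resulting basis is optimal. The evolution is stopped when its speed begins to grow again, and the stopping time is left as an open problem.

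Several rigorous theories treat parts of the question. KAM theory removes the angle dependence on a Cantor set of tori [3]. Continuous averaging [4] and resonant normal forms [5] reduce the nonresonant terms and retain the resonant ones. Dewar, Hudson and Gibson [6] proposed generalized action-angle coordinates on island chains in $1\frac12$ degrees of freedom. Closest to our approach, Evans [7] constructed smooth, nearly optimal tori for convex $H$, one action at a time; see also [8, 9]. His construction does not by itself ensure that the tori fit together into a coordinate system. To our knowledge, none of these works identifies the optimum over all canonical bases.

We prove three results.

* **The optimum for nearly integrable systems (Theorem 2).** For every $D$, the minimal integrated angle dependence is $(\mathcal C+o(1))\epsilon^{3/2}$, with $\mathcal C$ given by Eq. (12). The exponent is the one suggested by resonance zones of width $\sqrt\epsilon$ and depth $\epsilon$. The theorem gives the exact constant and shows that no canonical transformation, however far from the identity, does better.
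* **A deformation that never has to be stopped (Theorem 1).** For $D\le2$ and convex $H$ of any size, a modification of Eq. (1) gives a global canonical basis at every time. In the limit it minimizes the largest energy on all tori simultaneously.
* **An obstruction for $D\ge3$ (Theorem 3).** For some arbitrarily weak potentials, no family of generating functions has this property.

Section 2 formulates the optimization problem. Section 3 introduces the evolution equation and proves Theorem 1. Section 4 solves the equation at a single resonance, and Section 5 combines the resonances to prove Theorem 2. Section 6 gives examples, including Theorem 3, and Section 7 lists open problems. The elliptic estimates are in Appendix A.

## 2. The Optimization Problem

Phase space is $\mathbb T^D\times\mathbb R^D$, with $\mathbb T=\mathbb R/\mathbb Z$. Throughout, $H$ is smooth and tends to $+\infty$ as $|p|\to\infty$.

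A *canonical basis* is a diffeomorphism $\Phi:(Q,P)\mapsto(q,p)$, homotopic to the identity, for which $p\cdot dq-P\cdot dQ$ is exact. Every symplectic diffeomorphism has this form after a unimodular change of $(Q,P)$ and a translation of $P$, which only relabel the tori. We write $K=H\circ\Phi$.

Generating functions will have the form $S=q\cdot P+u(q,P)$, with $u$ smooth and periodic in $q$.

**Lemma 1.** *If $u$ has bounded first derivatives and the Van Vleck determinant $\det S_{qP}$ never vanishes, then $p=S_q$, $Q=S_P$ defines a canonical basis.*

*Proof.* The maps $q\mapsto S_P$ and $P\mapsto S_q$ are local diffeomorphisms of $\mathbb R^D$ at bounded distance from the identity. They are therefore proper, and hence diffeomorphisms. Moreover, $Q-q$ is periodic and $p\cdot dq-P\cdot dQ=d(u-P\cdot u_P)$. ∎

### 2.1 Measuring the Angle Dependence

Equation (1) is designed to reduce the squared Fourier components of $K$. This criterion cannot define a global optimum. Choose a periodic $\phi$ such that $1+\phi''$ is a positive density concentrated near $0$, and set
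$$S=q\cdot P-\delta\sum_j\phi(q_j-P_j/\delta).$$
Then $|p_j-P_j|\le\delta$, and the measure $dQ=\prod_j(1+\phi''(q_j-P_j/\delta))\,dq$ is concentrated near the single point $q=P/\delta$. Thus, for any $H$, the variance of $K$ in $Q$ can be made arbitrarily small, locally uniformly in $P$. The tori have hardly moved, and only their parametrization has changed.

We therefore use the range of the energy on each torus. Fix a smooth nondecreasing function $F$ that vanishes above some energy $E_1$. Its derivative selects an energy window, and may equal $1$ on any prescribed bounded interval below $E_1$. Define
$$\Omega(\Phi)=\int\Big[\max_QF(K)-\min_QF(K)\Big]dP,\qquad 
\Omega^+(\Phi)=\int\Big[\max_QF(K)-\int F(K)\,dQ\Big]dP. \tag{2}$$
Clearly $0\le\Omega^+\le\Omega$. The integrand of $\Omega^+$ is the mean of the nonnegative function $\max_Q F(K)-F(K)$. It therefore bounds every nonconstant Fourier component of $F(K)$.

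By Liouville's theorem,
$$\Omega^+(\Phi)=\int F\big(\max_QK\big)\,dP-\iint F(H)\,dq\,dp. \tag{3}$$
The last term is independent of the basis. Hence minimizing $\Omega^+$ amounts to lowering the largest energy on each torus.

### 2.2 Bounds Valid in Every Basis

We use two theorems about a closed exact Lagrangian submanifold $L\subset T^*\mathbb T^D$. First, $L$ meets the zero section (Gromov [10]). Second, there is a Lipschitz function $u$ with $(q,\nabla u(q))\in L$ for almost every $q$ (Amorim, Oh and dos Santos [11]).

For $H$ convex in $p$, let
$$\bar H(P)=\inf_{u\in C^\infty(\mathbb T^D)}\ \max_q\,H(q,P+\nabla u)$$
be the effective Hamiltonian, also known as Mather's $\alpha$-function. The following consequences of the two theorems are standard.

**Lemma 2.** *In every canonical basis, and for every $P$:*

*(a) $\max_QK(Q,P)\ge\min_qH(q,P+\nabla u)$ for all $u\in C^1(\mathbb T^D)$;*

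*(b) $\max_QK(Q,P)\ge\bar H(P)$, if $H$ is convex in $p$.*

*Proof.* On the torus $L_P=\Phi(\mathbb T^D\times\{P\})$, the form
$$(p-P)\cdot dq=(p\cdot dq-P\cdot dQ)+P\cdot d(Q-q)$$
is exact. For smooth $u$, translating $L_P$ by $-(P+\nabla u)$ therefore gives an exact Lagrangian. So $L_P$ meets the graph of $P+\nabla u$. This proves (a) for smooth $u$, and the $C^1$ case follows by approximation.

The second theorem gives a Lipschitz $u$ with $H(q,P+\nabla u)\le\max_QK$ almost everywhere. Mollifying $u$ and using Jensen's inequality proves (b). ∎

## 3. The Evolution Equation

In this section $H_{pp}$ is positive definite. We also assume that $H=H_\infty(p)=c_1|p|^2+c_2$ for large $|p|$.

The second assumption costs no generality in Eq. (2). Choose $R$ so that $H>E_1$ for $|p|\ge R$. Choose $H_\infty$ below $H$ on $|p|\le R$ and above $H$ on $|p|=2R$. Use a regularized maximum of $H$ and $H_\infty$ on $|p|\le2R$, and $H_\infty$ outside. This preserves strict convexity and changes neither $F(H)$ nor $F(\bar H)$.

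### 3.1 Choosing the Generator

Write $E=H(q,S_q)$ and $v=H_p(q,S_q)$ for the energy and velocity on a torus, and let $\nabla$ and $\operatorname{div}$ act on $q$. We replace Eq. (1) by
$$\partial_tS=G,\qquad -e^{-tE}\operatorname{div}(\mathcal A\nabla G)=v\cdot\nabla E,\qquad \mathcal A=e^{tE}\big(H_{pp}+t\,v\otimes v\big), \tag{4}$$
with $\int G\,dq=0$. To first order, $v\cdot\nabla E$ is the generator in Eq. (1). Here it is passed through the inverse of an elliptic operator.

We start from the solution of $\operatorname{div}v=0$. Where $H$ is a kinetic energy plus a potential, this is $S=q\cdot P$. In general it is reached from $q\cdot P$ by the preliminary deformation in Appendix A.

Differentiation gives
$$\partial_t\operatorname{div}(e^{tE}v)=\operatorname{div}(\mathcal A\nabla G)+e^{tE}v\cdot\nabla E+E\operatorname{div}(e^{tE}v).$$
So Eq. (4) with this initial condition is equivalent to
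$$\operatorname{div}(e^{tE}v)=0\qquad\text{for all }t\ge0. \tag{5}$$
This is Evans's equation [7], the Euler–Lagrange equation of $\int e^{tE}dq$.

For $H=|p|^2/2+\epsilon V(q)$, linearizing Eq. (5) gives the Fourier components
$$E_k(t)=\frac{\epsilon V_k}{1+t(k\cdot P)^2/|k|^2}.$$
As with Eq. (1), nonresonant terms decay, and no resonances need to be selected in advance.

**Proposition 1.** *For every $D$, $P$ and $t\ge0$, Eq. (5) has a unique smooth solution $S=q\cdot P+u$ with $\int u\,dq=0$. The function $u$ is smooth in $(q,P,t)$ and vanishes for large $|P|$. There is a constant $C$, independent of $P$, such that*
$$\max_qE\le\bar H(P)+C\,\frac{\log t}{t}\qquad(t\ge2). \tag{6}$$

This is essentially due to Evans. Appendix A proves it in the form needed here.

### 3.2 The Van Vleck Determinant

**Theorem 1.** *Let $D\le2$. Then $\det S_{qP}>0$ for all $q$, $P$ and $t\ge0$, so Eq. (4) defines a canonical basis $\Phi_t$ at every time. For $t\ge2$,*
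$$\bar H(P)\le\max_QH\circ\Phi_t(Q,P)\le\bar H(P)+C\,\frac{\log t}{t}\qquad\text{for all }P.$$
*The infimum over all canonical bases is*
$$\inf_\Phi\Omega^+(\Phi)=\int F(\bar H)\,dP-\iint F(H)\,dq\,dp, \tag{7}$$
*and $\Omega^+(\Phi_t)$ exceeds it by $O((\log t)/t)$.*

*Proof.* Fix $\xi\ne0$ and put $w=\xi\cdot S_P$. Differentiating Eq. (5) with respect to $P$ gives
$$\operatorname{div}(\mathcal A\nabla w)=0,\qquad w-\xi\cdot q\ \text{periodic}.$$
If $D=1$, then $\mathcal Aw'$ is a nonzero constant, so $w'\neq0$.

If $D=2$, we use the Hartman–Wintner theorem [12]. It says that a nonconstant solution of such an equation has isolated critical points, each of strictly negative index. The vector field $\nabla w$ is defined on $\mathbb T^2$, so its indices sum to zero. It therefore has no zeros.

In both cases $S_{qP}\xi=\nabla w\ne0$. The determinant never vanishes, and it equals $1$ for large $|P|$, so it is positive. Lemma 1 now gives $\Phi_t$. The two-sided bound follows from Lemma 2(b) and Eq. (6). Since Lemma 2(b) holds in every basis, Eq. (3) gives the remaining statements. ∎

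The index argument is the one behind Alessandrini and Nesi's theorem that periodic harmonic coordinates of a planar conductor are one-to-one [13]. It applies because the new angles $Q=S_P$ are harmonic coordinates for the conductivity $\mathcal A$. For Finsler metrics, the nonnegativity of the right side of Eq. (7) is Burago and Ivanov's area inequality for two-tori [14].

The evolution also finds the KAM tori. Suppose $p=\nabla S_*$ is a smooth invariant graph with action $P$, energy $E_*$, velocity $v_*$ and invariant probability density $\varrho>0$. Then $\bar H(P)\le E_*$, and convexity gives
$$E\ge E_*+v_*\cdot\nabla(S-S_*)+c\,|\nabla(S-S_*)|^2.$$
The middle term integrates to zero against $\varrho$. Hence $\int|\nabla S-\nabla S_*|^2\varrho\,dq=O((\log t)/t)$.

## 4. A Single Resonance

Consider the Hamiltonian $y^2/2+g(\theta)$, where $g$ is smooth, periodic and of mean zero. Write $\operatorname{osc}=\max-\min$, and suppose $\gamma=\operatorname{osc}g\le M$. In this section $C$ depends only on $M$, and $C_T$ only on $M$ and $T$. Define
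$$J(g)=\frac{4\sqrt2}{3}\int_0^1(\max g-g)^{3/2}d\theta,\qquad I(\mu)=\int_0^1\sqrt{2(\mu-g)_+}\,d\theta.$$
Let $\mu(Y)\ge\min g$ solve $I(\mu)=|Y|$. By Fubini's theorem,
$$\int_{\mathbb R}(\max g-\mu(Y))_+\,dY=2\int_{\min g}^{\max g}I(\mu)\,d\mu=J(g). \tag{8}$$

### 4.1 The Deformed Tori

At time $T\ge1$ and action $Y$, Eq. (5) integrates to
$$y\,e^{T(y^2/2+g)}=c(Y),\qquad\int_0^1y\,d\theta=Y; \tag{9}$$
compare [8]. The map $y\mapsto ye^{Ty^2/2}$ is a diffeomorphism of $\mathbb R$. So Eq. (9) has a unique solution, which is smooth in $\theta$, $Y$ and $g$. Put
$$W_T=y-Y,\qquad\omega_T(Y;g)=\operatorname{osc}_\theta\,(y^2/2+g).$$

**Lemma 3.** *We have*
$$\omega_T\le\frac{C\gamma}{1+Y^2},\qquad|W_T|\le\frac{C_T\gamma}{1+|Y|},\qquad|\partial_YW_T|\le\frac{C_T\gamma}{1+Y^2},\qquad1+\partial_YW_T\ge e^{-TM}.$$
*A variation $\delta g$ at fixed $Y$ gives $|\delta W_T|\le C_T\sup|\delta g|$. Finally, $\int\omega_T\,dY\to J(g)$ as $T\to\infty$.*

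*Proof.* At fixed $Y$, the value of $y$ depends on $\theta$ only through the value of $g$, and
$$\frac{dy}{dg}=-\frac{Ty}{1+Ty^2},\qquad\frac{d}{dg}\Big(\frac{y^2}2+g\Big)=\frac1{1+Ty^2}.$$
In particular $\operatorname{osc}y^2\le2\gamma$. Since $y=Y$ somewhere, $1+Ty^2\ge(1+Y^2)/(1+2M)$. The first two bounds follow.

Next, $y_Y=c'(Y)e^{-T(y^2/2+g)}/(1+Ty^2)$. It has mean $1$, so it is positive and equals $1$ somewhere. Also
$$\Big|\frac{d\log y_Y}{dg}\Big|=\frac{T\,|Ty^2-1|}{(1+Ty^2)^2}\le\frac{T}{1+Ty^2}.$$
This gives the two bounds on $\partial_YW_T$.

Varying $g$ gives $\delta y=-b+y_Y\int b\,d\theta$, where $b=Ty\,\delta g/(1+Ty^2)$. This gives the bound on $\delta W_T$.

For the limit, take $Y>0$ by symmetry. Equation (9) says that $y^2/2+T^{-1}\log y+g$ is a constant $\mu_T$. The inverse of $y\mapsto y^2/2+T^{-1}\log y$ converges locally uniformly to $s\mapsto\sqrt{2s_+}$. The constraint on the mean then forces $\mu_T\to\mu(Y)$. Thus $y^2/2+g\to\max(\mu,g)$ uniformly, and $\omega_T\to(\max g-\mu)_+$. Dominated convergence and Eq. (8) finish the proof. ∎

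The limiting momentum $\pm\sqrt{2(\mu-g)_+}$ is the real part of the WKB momentum. The construction thus continues below the barrier, where the steady-state argument of [2] stops.

### 4.2 Comparison Tori

For the lower bound we need tori whose *smallest* energy is large. Define
$$\beta(Y;g)=\max\big(\mu(Y),\max g\big)-Y^2/2,$$
which is continuous in $Y$ and $g$.

**Lemma 4.** *We have $|\beta|\le C\gamma/(1+Y^2)$ and $\int\beta\,dY=J(g)$. For every $Y$ and $0<\eta<1/2$, there is a continuous $W(\theta)$ of mean zero such that*
$$|W|\le\frac{C\sqrt\gamma}{\eta(1+|Y|)},\qquad YW+\frac{W^2}2+g\ge\beta-\frac{C\eta\sup|g'|}{1+Y^2}. \tag{10}$$

*Proof.* By symmetry take $Y\ge0$. Let $Y_0=I(\max g)\le\sqrt{2\gamma}$.

For $Y\ge Y_0$, put $y=\sqrt{2(\mu-g)}$ and $W=y-Y$. Then $YW+W^2/2+g=\beta$, and averaging gives $\beta=\frac12\int W^2d\theta$. Since $|y^2-Y^2|\le2\gamma$, we have $|W|\le\min(\sqrt{2\gamma},2\gamma/Y)$. This proves the bounds in this range.

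For $Y<Y_0$, both $\max g$ and $Y^2/2$ lie in $[0,\gamma]$, so $|\beta|\le\gamma$. Let $b_\eta$ be a tent function of integral $1$ and height $1/\eta$, centered at a maximum of $g$. Put
$$Y+W=\sqrt{2(\max g-g)}-(Y_0-Y)\,b_\eta.$$
Off the support of $b_\eta$, the energy $(Y+W)^2/2+g$ equals $\max g$. On the support it is at least $g\ge\max g-\eta\sup|g'|$. This proves Eq. (10).

Finally, for large $Y$, integration by parts gives
$$\int_0^Y\mu=Y\mu(Y)-\frac13\int y^3d\theta=\frac{Y^3}6-\frac Y2\int W^2d\theta-\frac13\int W^3d\theta=\frac{Y^3}6+O(1/Y).$$
So $\int(\mu-Y^2/2)\,dY=0$, and Eq. (8) gives $\int\beta\,dY=J(g)$. ∎

## 5. The Nearly Integrable Limit

Now let $D$ be arbitrary and $H=h(p)+\epsilon f(q,p)$. We assume that $f$ is smooth and bounded, and that $h$ is smooth, tends to $+\infty$, and is *quasi-convex*:
$$\xi\cdot h''(p)\xi>0\quad\text{whenever }\xi\ne0\text{ and }\xi\cdot h'(p)=0.$$

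Let $k$ range over the primitive integer vectors, taking one from each pair $\pm k$. Grouping the Fourier series of $f$ along rays gives
$$f=f_0(p)+\sum_kg_k(k\cdot q,p),\qquad g_k(\theta,p)=\sum_{n\ne0}f_{nk}(p)e^{2\pi in\theta}. \tag{11}$$
The resonance $\Sigma_k=\{k\cdot h'=0\}$ is a smooth hypersurface. Let $d\sigma$ denote its surface measure.

**Theorem 2.** *Define*
$$\mathcal C=\frac{4\sqrt2}{3}\sum_k\int_{\Sigma_k}F'(h)\,\frac{\sqrt{k\cdot h''k}}{|h''k|}\int_0^1\Big(\max_{\theta'} g_k(\theta',P)-g_k(\theta,P)\Big)^{3/2}d\theta\,d\sigma(P). \tag{12}$$
*Then $\mathcal C<\infty$, and the infima over all canonical bases satisfy*
$$\lim_{\epsilon\downarrow0}\epsilon^{-3/2}\inf_\Phi\Omega(\Phi)=\lim_{\epsilon\downarrow0}\epsilon^{-3/2}\inf_\Phi\Omega^+(\Phi)=\mathcal C.$$
*The limits are the same if we allow only bases that are joined to the identity through generating functions with positive Van Vleck determinant.*

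Thus $\mathcal C>0$ as soon as one $g_k$ is nonzero at a point of its own resonance inside the energy window. Since $\Omega^+\le\Omega$, it suffices to bound $\Omega^+$ from below and $\Omega$ from above.

### 5.1 Superposition of Resonances

Fix a closed ball $B$ whose interior contains $\{h\le E_1+1\}$. By quasi-convexity and compactness, there is an $m>0$ such that $A=h''+m\,h'\otimes h'$ is positive definite on $B$. Set
$$\nu_k=k\cdot h',\qquad a_k=k\cdot Ak,\qquad Y_k=\frac{\nu_k}{\sqrt{\epsilon a_k}},\qquad\rho_k=\frac1{1+|Y_k|}.$$
Let $\gamma_k=2\|g_k\|_{C^1(\mathbb T\times B)}$, which decays faster than every power of $|k|$. We apply Section 4 with $M=\max_k\gamma_k$.

*Volumes of the resonance zones.* The map $P\mapsto\varpi=e^{mh}h'$ is a gradient with positive definite derivative $e^{mh}A$. It is therefore a diffeomorphism of $B$ onto its image. We have $|Y_k|\ge c\,|k\cdot\varpi|/(|k|\sqrt\epsilon)$. Also, the sine of the angle between distinct $k$ and $l$ is at least $1/(|k||l|)$. Integrating in the variable $\varpi$ gives, uniformly in $k\neq l$,
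$$\int_B\rho_k\le C\sqrt\epsilon\,|\log\epsilon|,\qquad\int_B\rho_k^2\le C\sqrt\epsilon,\qquad\int_B\rho_k\rho_l\le C|k||l|\,\epsilon\log^2\epsilon. \tag{13}$$

Suppose that $\psi_k(Y,P)$ is continuous and $|\psi_k|\le C\gamma_k/(1+Y^2)$. Then
$$\lim_{\epsilon\downarrow0}\frac1{\sqrt\epsilon}\sum_k\int_BF'(h)\,\psi_k(Y_k,P)\,dP=\sum_k\int_{\Sigma_k}F'(h)\frac{\sqrt{k\cdot h''k}}{|h''k|}\int_{\mathbb R}\psi_k\,dY\,d\sigma. \tag{14}$$
For a single $k$, use $\nu_k/\sqrt{a_k}$ as a coordinate transverse to $\Sigma_k$. Its gradient on $\Sigma_k$ is $h''k/\sqrt{k\cdot h''k}$, so dominated convergence gives the stated limit. The second bound in Eq. (13) dominates the $k$th term by $C\gamma_k$, which justifies summing over $k$. Taking $\psi_k=\beta(Y;g_k(\cdot,P))$ shows that $\mathcal C$ is finite.

*Expansion of the energy.* Fix $P\in B$. Let $W_k(\theta)$ be continuous functions of mean zero with $|W_k|\le C'\sqrt{\gamma_k}\,\rho_k$. Then
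$$z(q)=\sum_k\sqrt{\epsilon/a_k}\;W_k(k\cdot q)\,k \tag{15}$$
is the gradient of a periodic $C^1$ function, and $|z|=O(\sqrt\epsilon\sum_k\sqrt{\gamma_k}\rho_k)$.

Expand $H(q,P+z)$ in $z$. The linear term from $h$ is $\epsilon\sum_kY_kW_k$. The diagonal quadratic terms are $\frac\epsilon2W_k^2-\frac m2\epsilon^2Y_k^2W_k^2$. The cubic remainder and the change in $\epsilon f$ are both $O(\epsilon|z|)$. Therefore
$$H(q,P+z)=h+\epsilon f_0+\epsilon\sum_k\Big[Y_kW_k+\frac{W_k^2}2+g_k\Big]+O(R), \tag{16}$$
where the implied constant may depend on $C'$, and
$$R(P)=\epsilon^2+\epsilon^{3/2}\sum_k\sqrt{\gamma_k}\,\rho_k+\epsilon\sum_{k\ne l}\sqrt{\gamma_k\gamma_l}\,\rho_k\rho_l.$$
In particular $H(q,P+z)=h+O(\epsilon)$ uniformly. By Eq. (13),
$$\int_BR\,dP=O(\epsilon^2\log^2\epsilon). \tag{17}$$

### 5.2 The Lower Bound

Fix $\eta$, and take each $W_k$ from Lemma 4 with $Y=Y_k$ and $g=g_k(\cdot,P)$. By Lemma 2(a) and Eq. (16), every canonical basis satisfies
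$$\max_QK\ge h+\epsilon f_0+\epsilon\sum_k\big[\beta(Y_k;g_k)-C\eta\gamma_k\rho_k^2\big]-C_\eta R\qquad(P\in B).$$
The right side is $h+O(\epsilon)$. Outside $B$, Lemma 2(a) with $u=0$ gives $F(\max_QK)=0$ for small $\epsilon$. We also have
$$\iint F(H)\,dq\,dp=\int_B\big[F(h)+\epsilon F'(h)f_0\big]dP+O(\epsilon^2).$$

Insert these statements in Eq. (3), use the monotonicity of $F$, and expand $F$ about $h$. With Eqs. (13) and (17), this gives
$$\Omega^+(\Phi)\ge\epsilon\sum_k\int_BF'(h)\,\beta(Y_k;g_k)\,dP-C\eta\,\epsilon^{3/2}-C_\eta\,\epsilon^2\log^2\epsilon.$$
The right side does not depend on $\Phi$. By Eq. (14) and Lemma 4,
$$\liminf_{\epsilon\downarrow0}\epsilon^{-3/2}\inf_\Phi\Omega^+\ge\mathcal C-C\eta.$$
Letting $\eta\to0$ proves the lower bound.

### 5.3 Construction of the Basis

We evolve each resonance separately up to the time $t=T/\epsilon$, and switch the deformation off near the crossings of the low-order resonances.

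Fix $T\ge1$ and put $\kappa=e^{-TM}$. Let
$$W_k=W_T(\theta,Y_k(P);g_k(\cdot,P))\quad\text{for }|k|\le1/\epsilon,$$
and let $W_k=0$ otherwise. Let $U_k$ be the primitive of $W_k$ in $\theta$ with mean zero. By Lemma 3 there is an $N$, independent of $\epsilon$, such that
$$\sum_{|k|>N}\sup|\partial_YW_k|\le\kappa/2. \tag{18}$$

Choose smooth cutoffs $\chi_0$ and $\zeta$ with values in $[0,1]$. The first is supported in the interior of $B$ and equals $1$ on $\{h\le E_1+1\}$. The second is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. Define
$$\chi=\chi_0\prod_{\substack{k\ne l\\|k|,|l|\le N}}\Big[1-\zeta(\epsilon^{-1/3}\nu_k)\,\zeta(\epsilon^{-1/3}\nu_l)\Big],\qquad 
S=q\cdot P+\chi(P)\sum_k\sqrt{\epsilon/a_k}\;U_k(k\cdot q,P). \tag{19}$$
The sum is finite, so $S$ is smooth, and $S_q=P+\chi z$. Constants below may depend on $T$ and $N$.

*The determinant.* We have $z=O(\epsilon^{1/2})$ and $\nabla\chi=O(\epsilon^{-1/3})$. Uniformly in $k$,
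$$\nabla_PY_k=\frac{Ak}{\sqrt{\epsilon a_k}}+O(|Y_k|).$$
By Lemma 3, this last error and the $P$-dependence of $a_k$ and $g_k$ contribute $O(\sqrt\epsilon\,\gamma_k)$ to $\partial z/\partial P$. Hence
$$\frac{\partial S_q}{\partial P}=\mathrm{Id}+\chi\sum_k(\partial_YW_k)\,\Pi_k+O(\epsilon^{1/6}),\qquad\Pi_k\xi=\frac{k\cdot A\xi}{a_k}\,k.$$
Each $\Pi_k$ is an orthogonal projection for the inner product defined by $A$.

Where $\chi\ne0$, at most one $k$ with $|k|\le N$ has $|\nu_k|\le\epsilon^{1/3}$. For that $k$ we use $\chi\,\partial_YW_k\ge\kappa-1$. The other $k$ with $|k|\le N$ have $|Y_k|\ge c\,\epsilon^{-1/6}$, so they contribute $O(\epsilon^{1/3})$. Together with Eq. (18), this gives
$$\xi\cdot A\,\frac{\partial S_q}{\partial P}\,\xi\ge\big(\kappa/2-O(\epsilon^{1/6})\big)\,\xi\cdot A\xi$$
throughout $B$. Thus $\det S_{qP}>0$ for small $\epsilon$, and Lemma 1 gives a canonical basis $\Phi$. The same estimate holds with $\chi$ replaced by $s\chi$ for $0\le s\le1$, which joins $\Phi$ to the identity.

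*The angle dependence.* There are three regions.

* Where $\chi_0<1$, we have $K\ge E_1$ for small $\epsilon$, so there is no contribution to $\Omega$.
* The set where $\chi<\chi_0=1$ has measure $O(\epsilon^{2/3})$. There Eq. (16), applied to $\chi W_k$, gives $\operatorname{osc}_QK=O(\epsilon)$. The contribution is $O(\epsilon^{5/3})$.
* Where $\chi=1$, Eq. (16) gives $\operatorname{osc}_QK\le\epsilon\sum_k\omega_T(Y_k;g_k)+O(R)$. The terms with $|k|>1/\epsilon$ total $O(\epsilon^2)$ and are absorbed in $R$.

Since $K=h+O(\epsilon)$, it follows that
$$\Omega(\Phi)\le\epsilon\sum_k\int_BF'(h)\,\omega_T(Y_k;g_k)\,dP+O(\epsilon^{5/3}).$$
By Eq. (14), $\limsup\epsilon^{-3/2}\inf\Omega$ is at most the expression (12) with $J(g_k)$ replaced by $\int\omega_T(Y;g_k)\,dY$. By Lemma 3, this integral is at most $C\gamma_k$ uniformly in $T$, and it tends to $J(g_k)$. Letting $T\to\infty$ completes the proof of Theorem 2. ∎

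## 6. Analytical Examples

### 6.1 Cosine Potentials

Let $H=|p|^2/2+\epsilon\sum_kv_k\cos(2\pi k\cdot q+\phi_k)$, where the sum runs over finitely many pairwise nonparallel primitive vectors. Since $\int_0^1(1-\cos2\pi\theta)^{3/2}d\theta=8\sqrt2/(3\pi)$, Eq. (12) becomes
$$\mathcal C=\frac{64}{9\pi}\Big(\sum_k|v_k|^{3/2}\Big)\int_{\mathbb R^{D-1}}F'(|z|^2/2)\,dz.$$
To leading order, the irremovable angle dependence is independent of the phases and of the orders of the resonances.

### 6.2 An Obstruction in Three or More Dimensions

**Theorem 3.** *Let $D\ge3$. There are a trigonometric polynomial $V$ and a number $\delta>0$ with the following property. For every $\epsilon>0$ and every generating function $S$ with $\det S_{qP}\ne0$ everywhere, the Hamiltonian $H=|p|^2/2+\epsilon V(q)$ satisfies*
$$\max_qH(q,S_q(q,P))>\bar H(P)+\delta\epsilon\qquad\text{for some }P.$$

The construction uses a network of thin channels, as in Hedlund's example [15]. Briane, Milton and Nesi [16] showed that harmonic coordinates can degenerate in three dimensions. The argument below applies to every nearly optimal generating function, however it is produced.

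*Proof.* The scaling $S(q,P)\mapsto\sqrt\epsilon\,S(q,P/\sqrt\epsilon)$ reduces the statement to $\epsilon=1$. Fix $x,x'\in\mathbb R^D$, distinct modulo $\mathbb Z^D$, and put
$$d(P)=S(x',P)-S(x,P).$$
As in Lemma 1, the map $q\mapsto S_P$ is injective, so $d$ has no critical point. We choose $V$ so that near-optimality forces $d$ to have a local maximum.

*The network.* Draw smooth arcs from $x$ to $x'$, to $x'-e_1$, and to each point $x'+e_1\pm e_j$ with $2\le j\le D$. Since $D\ge3$, their projections to $\mathbb T^D$ can be embedded and disjoint except at the endpoints. For large $L$, we can give the three kinds of arc the lengths $L$, $3L$ and $L$. Let $\Gamma$ be the union of the projections.

Put $\tau=1/20$ and $\eta=\tau/8$. Choose a continuous $V_0\le0$ on $\mathbb T^D$ that vanishes on $\Gamma$, except on one subarc of length $\eta L$ in each arc of the third kind. On each such subarc require $\int\sqrt{-2V_0}\,d\ell=4$. Set $V_n=V_0-n\operatorname{dist}(q,\Gamma)$.

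At the energy $E=s^2/(2L^2)$, the integrals $\int\sqrt{2(E-V_0)}\,d\ell$ along the three kinds of arc are $s$, $3s$, and a number in $[4+(1-\eta)s,\,4+s]$. Let $r=\max_{j\ge2}|P_j|$. Integrating $S_q$ along the arcs shows that $|S_q|^2/2+V_n\le E$ implies
$$|d|\le s,\qquad|d-P_1|\le3s,\qquad|d+P_1|+r\le4+s. \tag{20}$$

*The forced value of $d$.* On the box $\mathcal B=\{|P_1-4|\le1,\ r\le1\}$, define
$$s_*=\tfrac14\max(P_1,\,2P_1+r-4),\qquad d_*=P_1-3s_*=\tfrac14\min(P_1,\,12-2P_1-3r).$$
Here $3/4\le s_*\le7/4$ and $d_*\ge-1/4$. Also $d_*\le s_*$ and $d_*+P_1+r\le4+s_*$, with equality in at least one of the two. It follows that $(d_*,s_*)$ satisfies Eq. (20). It also follows that any solution of Eq. (20) with $s=s_*+\tau$ satisfies
$$d_*-3\tau\le d\le d_*+\tau.$$
Now $d_*=1$ at the center of $\mathcal B$, and $d_*\le3/4$ on its boundary. Since $4\tau<1/4$, such a $d$ has an interior maximum.

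*The effective Hamiltonian.* Let $\bar H_n$ be the effective Hamiltonian for $V_n$. We claim that, for large $n$,
$$\bar H_n(P)<(s_*+\tau/2)^2/(2L^2)\qquad\text{on }\mathcal B. \tag{21}$$
Fix $P$ and take $s=s_*+\tau/2$. Since $(1-\eta)s>s_*$, the integrals along the arcs strictly exceed the absolute values of the increments $d_*$, $d_*-P_1$ and $d_*+P_1\pm P_j$.

On each arc we can therefore choose a smooth function with the corresponding increment, constant near the endpoints, and with slope less than $\sqrt{2(E-V_0)}$ in absolute value. Extend it to be constant near the vertices and on small normal discs. Then extend it to a smooth function $\tilde S$ with $\tilde S-q\cdot P$ periodic.

We have $|\nabla\tilde S|^2/2+V_n<E$ near $\Gamma$ for all $n$, and everywhere for large $n$. The same periodic part works for nearby $P$. Compactness of $\mathcal B$ and monotonicity in $n$ prove Eq. (21).

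Fix such an $n$. Choose $\delta>0$ with $6L^2\delta\le(s_*+\tau)^2-(s_*+\tau/2)^2$ on $\mathcal B$, and choose a trigonometric polynomial $V$ with $|V-V_n|\le\delta$. If $\max_qH(q,S_q)\le\bar H+\delta$ on $\mathcal B$, then
$$|S_q|^2/2+V_n\le\bar H_n+3\delta\le(s_*+\tau)^2/(2L^2).$$
So $d$ has an interior maximum, which is a contradiction. ∎

For this potential, modified at high energy as in Section 3, Eq. (6) shows that the Van Vleck determinant of the evolution (4) vanishes in finite time. There is no conflict with Theorem 2, because the obstruction lies in a set of actions of measure $O(\epsilon^{D/2})$.

## 7. Conclusions and Future Research

For quasi-convex nearly integrable systems, we have found the minimal angle dependence to leading order in every dimension, together with bases that realize it. For convex systems with at most two degrees of freedom, Eq. (4) solves the one-sided problem at any coupling strength.

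These results also bear on the stopping-time question of [2]. For $D\le2$ the modified evolution can be continued forever. For $D\ge3$ it may cease to be canonical. In every dimension, evolving the resonances separately to a large multiple of $1/\epsilon$, as in Eq. (19), comes arbitrarily close to the optimal constant.

Our hypotheses are narrower than those of the formal scheme in [2]. We treat periodic coordinates only, and we need convexity or quasi-convexity, which excludes a purely harmonic $h$. Without quasi-convexity, resonances of opposite twist would enter the volume argument with opposite signs, so a new lower bound is needed. It also remains to find the next term in Theorem 2, and to decide whether tori that are not graphs over $q$ can avoid the obstruction of Theorem 3.

## Appendix A. Existence and the Energy Bound

We prove Proposition 1 by the method of [7].

*A priori estimate.* Let $S$ be a smooth solution of Eq. (5), and let $r\ge\max(t,1)$. For vector fields $X,Z$ on the torus, integration by parts gives $\int\operatorname{tr}(X'Z')=\int\operatorname{div}X\,\operatorname{div}Z$, where a prime denotes the Jacobian matrix. Taking $X=e^{tE}v$ and $Z=e^{(r-t)E}v$, we obtain
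$$\int e^{rE}\Big[\operatorname{tr}(v'v')+r\,\nabla E\cdot v'v+t(r-t)(v\cdot\nabla E)^2\Big]dq=0. \tag{A1}$$

We have $v'=H_{pq}+H_{pp}S_{qq}$ and $\nabla E=H_q+S_{qq}v$. Hence
$$v'v=H_{pp}\nabla E+(H_{pq}v-H_{pp}H_q).$$
The bracket is bounded, because $H$ is independent of $q$ for large $|p|$. The matrix $H_{pp}^{-1/2}v'H_{pp}^{1/2}$ is the sum of a symmetric matrix and a bounded one, so $\operatorname{tr}(v'v')\ge-C$. Equation (A1) therefore implies
$$\int e^{rE}|\nabla E|^2dq\le C\int e^{rE}dq,$$
with $C$ independent of $r$, $t$ and $P$.

Put $\mathcal E(r)=r^{-1}\log\int e^{rE}dq$ and $\alpha=1+1/D$. The Sobolev inequality applied to $e^{rE/2}$ gives $\mathcal E(\alpha r)\le\mathcal E(r)+r^{-1}\log(Cr^2)$. Iterating,
$$\max E\le\mathcal E(r)+C\,\frac{1+\log r}{r}. \tag{A2}$$

For $t>0$, the solution minimizes the convex functional $\int e^{tE}dq$, so $\mathcal E(t)\le\bar H(P)$. For $t\ge1$, taking $r=t$ in Eq. (A2) bounds $\max E$ and proves Eq. (6).

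For $0\le t<1$ we have $\int E\,dq\le\bar H(P)$. This follows from Jensen's inequality when $t>0$, and at $t=0$ the solution minimizes $\int E\,dq$ itself. Add a constant to $H$ so that $H>0$, and put $E_+=\max E$. Convexity gives $e^E\le1+e^{E_+}E/E_+$. Equation (A2) with $r=1$ then yields
$$e^{E_+}\le C\big(1+e^{E_+}\bar H(P)/E_+\big),$$
which bounds $E_+$. In all cases, $S_q$ is bounded locally uniformly in $(P,t)$.

*Existence.* We use the continuity method. First keep $t=0$ and use the Hamiltonians $(1-s)H_\infty+sH$, starting from $u=0$ at $s=0$. The estimates above are uniform in $s$. Then increase $t$.

The linearization $\operatorname{div}(\mathcal A\nabla\,\cdot)$ is an isomorphism between Hölder spaces of functions of mean zero. So the set of parameters for which a solution exists is open, and the solution depends smoothly on all parameters.

The bound on $S_q$ makes the equation uniformly elliptic on compact parameter sets. The De Giorgi–Nash and Schauder estimates [17] then bound all derivatives, so the set is also closed.

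Uniqueness follows from strict convexity of the functional. For large $|P|$, the function $u=0$ solves Eq. (5), and so it is the solution. ∎
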